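\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\C}{\mathbb C}

\title[A short proof of the JLM law]{A short proof of the
Jancovici--Lebowitz--Manificat law for random complex zeroes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n(R)$ count the zeroes of the Gaussian Entire Function
$\sum_{k\ge0}\zeta_k z^k/\sqrt{k!}$ in the disk of radius $R$.
Nazarov, Sodin and Volberg showed that, for each $\alpha>1/2$, the
event $|n(R)-R^2|>R^\alpha$ has probability
$\exp[-R^{\phi(\alpha)+o(1)}]$, where $\phi$ is the piecewise linear
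function of Jancovici, Lebowitz and Manificat. We give a short
self-contained proof of both bounds for all $\alpha>1/2$. Jensen's
formula reduces the upper bound to a single finite-dimensional
Gaussian integral, which is estimated directly from its covariance
matrix.
\end{abstract}

\maketitle

\section{Introduction}

Let $\zeta_0,\zeta_1,\dots$ be independent standard complex Gaussian
random variables, so that each has density $\pi^{-1}e^{-|w|^2}$. The
random Taylor series
\[
f(z)=\sum_{k\ge0}\zeta_k\frac{z^k}{\sqrt{k!}}
\]
is known as the \emph{Gaussian Entire Function}. Its zeroes form an
isometry-invariant point process in the plane; see \cite{HKPV} for
background. We write $n(R)$ for the number of zeroes in $\{|z|<R\}$.
This random variable has mean $R^2$, and its variance is only of order
$R$ (Forrester and Honner \cite{FH}). Our subject is the following
description of its tails.

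\begin{theorem}[Nazarov, Sodin and Volberg \cite{NSV}]\label{thm1}
Put
\[
\phi(\alpha)=
\begin{cases}
2\alpha-1,&\frac12<\alpha\le1,\\
3\alpha-2,&1\le\alpha\le2,\\
2\alpha,&\alpha\ge2.
\end{cases}
\]
If $\alpha>\frac12$, $\epsilon>0$ and $R>R_0(\alpha,\epsilon)$, then
\[
e^{-R^{\phi(\alpha)+\epsilon}}
<\PP\{|n(R)-R^2|>R^\alpha\}<
e^{-R^{\phi(\alpha)-\epsilon}}.
\]
\end{theorem}

The function $\phi$ comes from the work of Jancovici, Lebowitz and
Manificat \cite{JLM} on Coulomb systems. For random zeroes, Sodin and
Tsirelson \cite{ST} treated $\alpha=2$, and Krishnapur \cite{K}
treated $\alpha>2$ and the lower bound for $1<\alpha<2$. The paper
\cite{NSV} quotes these results and supplies the remaining ones. Its
upper bounds rest on estimates for the increments of $\arg f$ over
arcs, an approximation of distant pieces of $f$ by independent
functions, and a combinatorial selection of arcs. Later, Ghosh and
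Nishry \cite{GN} used potential theory to obtain finer results in a
part of the range $\alpha>1$; see also their survey \cite{GN2}. We
know of no other proof of the full theorem.

The proof below needs none of these tools and quotes no case of the
theorem. From complex analysis it uses only Jensen's formula and
Rouch\'e's theorem. It yields the following explicit estimates.

\begin{theorem}\label{thm2}
There are absolute constants $c,C>0$ with the following property. Let
$\Delta=R^\alpha$, $R>R_0(\alpha)$, and
$P=\PP\{|n(R)-R^2|>\Delta\}$. If $\alpha>1$, then
\begin{equation}\label{large}
e^{-C\Delta^2\log(1+\Delta/R^2)}\le P\le
e^{-c\Delta^2\log(1+\Delta/R^2)}.
\end{equation}
If $\frac12<\alpha<1$, then
\begin{equation}\label{moderate}
e^{-C\Delta^2/R}\le P\le e^{-c\Delta^2/(R\log^{3/2}R)}.
\end{equation}
\end{theorem}

Each of the four exponents is $-R^{\phi(\alpha)+o(1)}$, so
Theorem~\ref{thm2} gives Theorem~\ref{thm1} for $\alpha\ne1$. The case
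$\alpha=1$ then follows, since $P$ is monotone in $\alpha$ and $\phi$
is continuous. Three of the four estimates are known from
\cite{ST,K,NSV}. In the upper bound in \eqref{moderate}, a logarithmic
factor replaces the factor $R^\epsilon$ of \cite{NSV}.

\bigskip\noindent\textbf{Outline of the proof.}
Put $F(z)=f(z)e^{-|z|^2/2}$.

\medskip\noindent\textbf{1.}
An excess of zeroes in the disk forces the mean of $\log|F|$ to grow
when the circle $|z|=R$ is moved outwards. A deficit forces it to grow
when the circle is moved inwards. By convexity, the probability of
either event is controlled by
\begin{equation}\label{M}
M_N(s)=\E\prod_{j=1}^N
\left|\frac{F(s\omega^j)}{F(R\omega^j)}\right|^{1/2},
\qquad \omega=e^{2\pi i/N},
\end{equation}
where $s$ is the new radius. This step has no discretization error, so
we are free to choose $N$.

\medskip\noindent\textbf{2.}
For $\alpha>1$ we take $N$ of order $\Delta$. Here it is enough to
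bound from below the covariance matrix of the denominators in
\eqref{M}, and the discrete Fourier basis does this at once.

\medskip\noindent\textbf{3.}
For $\alpha<1$ we take $N$ a little smaller than $R$. The joint
density of the $2N$ values in \eqref{M} is then at most twice the
density of $N$ independent, slightly dilated pairs. The dilation
cancels in the quotients, and what remains is a one-dimensional
integral.

\medskip\noindent\textbf{4.}
For the lower bounds, we make one Taylor term dominate if $\alpha>1$,
and decrease the variances of about $R$ coefficients if $\alpha<1$.

\medskip
Several of these ideas are borrowed. The passage from $n(R)$ to
circular means is that of \cite{ST}. Values at equally spaced points
were used for hole probabilities by Nishry \cite{N} and by Buckley,
Nishry, Peled and Sodin \cite{BNPS}. The latter paper contains the
ingredients of step~2: the circulant covariance matrix, negative
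moments, and the splitting off of an independent part. Closest to
steps~1 and~3 is the work of Basu, Dembo, Feldheim and Zeitouni
\cite{BDFZ} on real zeroes of stationary processes. They also pass, by
Jensen's formula and convexity, to fractional moments of products of
weakly correlated Gaussian variables, but they estimate the two
circular means separately. Keeping the two means together in the
quotient \eqref{M} is what allows us to reach the exponent
$2\alpha-1$. The two constructions in step~4 are those of \cite{K} and
\cite{NSV}, respectively; we only shorten their analysis.

\bigskip\noindent\textbf{Convention about the constants.}
The letters $c$ and $C$ stand for positive absolute constants that may
change from line to line. Throughout, $\alpha$ is fixed, $R$ is large
enough in terms of $\alpha$, and $\Delta$ and $P$ are as in
Theorem~\ref{thm2}.

\section{Preliminaries}

\subsection{The normalized function}
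All our Gaussian vectors are complex linear images of independent
standard complex Gaussian variables. The law of such a vector in
$\C^d$ is determined by its Hermitian covariance matrix $\Gamma$. If
$\Gamma$ is invertible, the density is
\begin{equation}\label{density}
\pi^{-d}(\det\Gamma)^{-1}e^{-\langle\Gamma^{-1}\xi,\xi\rangle}.
\end{equation}
Inequalities between matrices refer to their quadratic forms.

The law of $F$ is invariant under rotations about the origin, and
\begin{equation}\label{cov}
\E F(z)\overline{F(w)}
=e^{-|z-w|^2/2}\,e^{i\operatorname{Im}(z\bar w)}.
\end{equation}
In particular, each $F(z)$ is a standard complex Gaussian variable. On
the circle of radius $R$,
\[
F(Re^{i\theta})=\sum_{k\ge0}\zeta_k\sqrt{p_k}\,e^{ik\theta},
\qquad p_k=e^{-R^2}\frac{R^{2k}}{k!}.
\]

\subsection{Bounds for the Poisson weights}
For $x\ge0$, put
\[
\tau(x)=\log(1+x/R^2).
\]
This function is increasing and concave, and $\tau(x)\le x/R^2$. We
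record two standard estimates.

\begin{lemma}\label{poisson}
For every $x>0$,
\begin{align}
p_k&\ge \frac{e^{-x\tau(x)}}{e\sqrt k}
&&\text{if } R^2\le k\le R^2+x,\label{plow}\\
p_k&\le e^{\tau(x)(x-|k-R^2|)}
&&\text{for all } k\ge0.\label{pup}
\end{align}
\end{lemma}

\begin{proof}
Let $k=R^2+y$ with $0\le y\le x$. Since $k!\le e\sqrt k\,(k/e)^k$,
\[
e\sqrt k\,p_k\ge e^{y-(R^2+y)\tau(y)}\ge e^{-y\tau(y)}
\ge e^{-x\tau(x)}.
\]
For \eqref{pup}, write $\tau=\tau(x)$ and keep one term of the sum
\[
\sum_{k\ge0}p_ke^{\pm\tau(k-R^2)}
=e^{R^2(e^{\pm\tau}-1\mp\tau)}
\le e^{R^2\tau(e^\tau-1)}=e^{\tau x}.\qedhere
\]
\end{proof}

When $\alpha>1$, we shall use the parameter $T=\Delta\tau(\Delta)$.
The exponents in \eqref{large} are multiples of $\Delta T$. Since
$T\ge c\min(\Delta^2/R^2,\Delta)$,
\begin{equation}\label{T}
\log R=o(T)\qquad(\alpha>1,\ R\to\infty).
\end{equation}

\subsection{From zeroes to products of values}

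\begin{lemma}\label{reduction}
For every integer $N\ge1$ and every $0<D\le\Delta/2$,
\[
P\le 2e^{-N\Delta\tau(D)/8}\,
\max\bigl\{M_N(s)\colon s>0,\ s^2=R^2\pm D\bigr\}.
\]
\end{lemma}

\begin{proof}
By Jensen's formula, for $s>0$,
\[
X(s):=\int_0^{2\pi}
\log\left|\frac{F(se^{i\theta})}{F(Re^{i\theta})}\right|
\frac{d\theta}{2\pi}
=\int_R^s\bigl(n(t)-t^2\bigr)\frac{dt}t.
\]
If $n(R)>R^2+\Delta$, take $s^2=R^2+D$. As $n$ is non-decreasing,
$n(t)-t^2\ge\Delta/2$ on $[R,s]$. If $n(R)<R^2-\Delta$, then $D<R^2$
and we may take $s^2=R^2-D$. Now $n(t)-t^2\le-\Delta/2$ on $[s,R]$. In
both cases,
\[
X(s)\ge\tfrac12\Delta\,|\log(s/R)|\ge\tfrac14\Delta\tau(D).
\]

A circular mean does not change when the circle is rotated by
$\omega^j$. Hence, by the convexity of the exponential function,
\begin{align*}
e^{NX(s)/2}
&=\exp\int_0^{2\pi}\log\prod_{j=1}^N
\left|\frac{F(se^{i\theta}\omega^j)}{F(Re^{i\theta}\omega^j)}
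\right|^{1/2}\frac{d\theta}{2\pi}\\
&\le\int_0^{2\pi}\prod_{j=1}^N
\left|\frac{F(se^{i\theta}\omega^j)}{F(Re^{i\theta}\omega^j)}
\right|^{1/2}\frac{d\theta}{2\pi}.
\end{align*}
The last integrand has expectation $M_N(s)$ for each $\theta$. Thus
$\E e^{NX(s)/2}\le M_N(s)$. It remains to apply Markov's inequality
for each of the at most two values of $s$.
\end{proof}

\section{The upper bound for $\alpha>1$}

\subsection{Densely spaced points}

\begin{lemma}\label{dense}
Suppose that $p_k\ge p>0$ for $N$ consecutive integers $k$. Then
$M_N(s)\le(9/p)^{N/4}$ for every $s>0$.
\end{lemma}

\begin{proof}
The vector $(F(R\omega^j))_{j=1}^N$ has covariance matrix
$\Gamma=\sum_k p_ku_ku_k^*$, where $u_k=(\omega^{jk})_{j=1}^N$. Any
$N$ consecutive vectors $u_k/\sqrt N$ form an orthonormal basis of
$\C^N$, so $\Gamma\ge NpI$. Our vector therefore has the law of
$\sqrt{Np}\,(\eta+b)$, where $\eta$ has independent standard complex
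Gaussian coordinates and $b$ is a Gaussian vector independent of
$\eta$. For any $w\in\C$, the density of $\eta_j+w$ is at most
$1/\pi$, whence
\[
\E|\eta_j+w|^{-1}\le1+\frac1\pi\iint_{|z|<1}\frac{dx\,dy}{|z|}=3.
\]
Conditioning on $b$, we obtain
\[
\E\prod_{j=1}^N|F(R\omega^j)|^{-1}\le\Bigl(\frac9{Np}\Bigr)^{N/2}.
\]
For the numerators, H\"older's inequality gives
\[
\E\prod_{j=1}^N|F(s\omega^j)|\le\E|\zeta_0|^N\le\sqrt{N!}\le N^{N/2}.
\]
By the Cauchy--Schwarz inequality, $M_N(s)^2$ is at most the product
of these two expectations.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}: the upper bound for
$\alpha>1$}
Take $D=\Delta/2$ and $N=\lfloor\Delta/8\rfloor$. By concavity,
$\Delta\tau(D)\ge T/2$. By \eqref{plow} with $x=\Delta/8$ and by
\eqref{T}, Lemma~\ref{dense} applies with
\[
p=\frac{e^{-T/8}}{e\sqrt{R^2+\Delta}}=e^{-T/8-o(T)}.
\]
Lemma~\ref{reduction} now yields
\[
P\le2\exp\Bigl(-\frac{NT}{16}+\frac{NT}{32}+o(NT)\Bigr)
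\le e^{-c\Delta T},
\]
as required. \qed

\section{The upper bound for $\frac12<\alpha<1$}

\subsection{Sparsely spaced points}

\begin{lemma}\label{sparse}
Let $R$ be large and $N=\lfloor R/\sqrt{\log R}\rfloor$. Suppose that
$h=|s-R|$ satisfies $1/R\le h\le1$. Then
$M_N(s)\le2e^{Nh^2\log R}$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the covariance matrix of the vector in $\C^{2N}$
formed by the pairs $(F(R\omega^j),F(s\omega^j))$, $1\le j\le N$. Let
$\Gamma_0$ be its block diagonal part, which corresponds to
independent pairs. By \eqref{cov}, every block equals
\[
\begin{pmatrix}1&\rho\\ \rho&1\end{pmatrix},\qquad\rho=e^{-h^2/2}.
\]
So the least eigenvalue of $\Gamma_0$ is
$1-\rho\ge h^2/4\ge1/(4R^2)$. Points with different indices $j$ are at
distance at least $(R-1)\sin(2\pi/N)\ge4\sqrt{\log R}$. By \eqref{cov}
again, $\|\Gamma-\Gamma_0\|\le2NR^{-8}\le1/(4R^3)$. Consequently,
\[
(1-1/R)\Gamma_0\le\Gamma\le(1+1/R)\Gamma_0.
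\]
We use the left inequality for the determinant in \eqref{density} and
the right one for the exponent. It follows that the density with
covariance $\Gamma$ is everywhere at most
\[
\Bigl(\frac{R+1}{R-1}\Bigr)^{2N}\le2
\]
times the density with covariance $(1+1/R)\Gamma_0$. The product in
\eqref{M} does not change when all $2N$ variables are multiplied by
the same number, so the factor $1+1/R$ may be dropped. Under
$\Gamma_0$ the pairs are independent copies of
$(\zeta_0,\ \rho\zeta_0+\sqrt{1-\rho^2}\,\zeta_1)$. Therefore
\[
M_N(s)\le2\mu^N,\qquad
\mu=\E\bigl|\rho+\sqrt{1-\rho^2}\,W\bigr|^{1/2},\qquad
W=\zeta_1/\zeta_0.
\]

The law of $W$ is rotation invariant, and
$\PP\{|W|^2>t\}=\E e^{-t|\zeta_0|^2}=1/(1+t)$. The average of
$|\rho+\sqrt{1-\rho^2}\,W|^2$ over $\arg W$ is
$\rho^2+(1-\rho^2)|W|^2\le1+h^2|W|^2$. By the concavity of the fourth
root,
\[
\mu\le\E(1+h^2|W|^2)^{1/4}
=1+\frac{h^2}4\int_0^\infty\frac{dt}{(1+h^2t)^{3/4}(1+t)}.
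\]
Splitting the integral at $t=h^{-2}$, we bound it by
$\log(1+h^{-2})+\frac43\le4\log R$. Thus $\mu\le1+h^2\log R$, and the
lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}: the upper bound for
$\frac12<\alpha<1$}
Take $D=\Delta/(32\log R)$, and let $N$ be as in Lemma~\ref{sparse}.
If $s^2=R^2\pm D$, then $h=D/(s+R)$ satisfies
$1/R\le h\le D/R\le1$. Also, $\tau(D)\ge D/(2R^2)$.
Lemmas~\ref{reduction} and~\ref{sparse} give
\[
P\le4\exp\Bigl(-\frac{N\Delta D}{16R^2}+\frac{ND^2\log R}{R^2}\Bigr)
=4\exp\Bigl(-\frac{N\Delta D}{32R^2}\Bigr).
\]
Since $N\Delta D/R^2\ge c\Delta^2/(R\log^{3/2}R)\to\infty$, this
proves the upper bound in \eqref{moderate}. \qed

\section{Proof of Theorem~\ref{thm2}: the lower bounds}

\subsection{The case $\alpha>1$}
Let $m=\lfloor R^2+\Delta\rfloor+1$. We use \eqref{plow} with
$x=2\Delta$, for which $x\tau(x)\le4T$. In view of \eqref{T}, it gives
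$\sqrt{p_m}\ge e^{-3T}$. Divide the other indices $k\ge0$ into the
sets
\[
K=\{k\ne m\colon|k-R^2|\le9\Delta\},\qquad
K'=\{k\colon|k-R^2|>9\Delta\}.
\]
The set $K$ has at most $18\Delta\le e^T$ elements. By \eqref{pup}
with $x=\Delta$, the inequality $\tau(\Delta)\ge1/R$, and \eqref{T},
\[
\sum_{k\in K'}\sqrt{p_k}\le\frac{2e^{-4T}}{1-e^{-\tau(\Delta)/2}}
\le CRe^{-4T}\le\tfrac12e^{-3T}.
\]
Consider the three independent events
\[
|\zeta_m|>2,\qquad
\max_{k\in K}|\zeta_k|\le e^{-4T},\qquad
\sum_{k\in K'}|\zeta_k|\sqrt{p_k}\le e^{-3T}.
\]
Their probabilities are at least $e^{-4}$,
$(\frac12e^{-8T})^{18\Delta}$ and $\frac12$, the last one by Markov's
inequality. When all three occur,
\[
\sum_{k\ne m}|\zeta_k|\sqrt{p_k}\le2e^{-3T}<|\zeta_m|\sqrt{p_m},
\]
and Rouch\'e's theorem gives $n(R)=m>R^2+\Delta$. Hence
$P\ge e^{-C\Delta T}$. \qed

\subsection{The case $\frac12<\alpha<1$}
This time let $K$ be the set of integers in $(R^2+R,\,R^2+2R]$. Its
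cardinality $|K|$ lies between $R-1$ and $R+1$. By \eqref{plow} with
$x=2R$, we have $p_k\ge c/R$ on $K$. Hence
\[
S:=\sum_{k\in K}(k-R^2)p_k\ge cR,\qquad
\delta:=\frac{2\Delta}S\le\frac{C\Delta}R\le\frac12.
\]
Put $v_k=1-\delta$ for $k\in K$ and $v_k=1$ otherwise. Let $\QQ$ be
the law under which the $\zeta_k$ are independent complex Gaussian
variables with variances $v_k$. Then
\[
\frac{d\QQ}{d\PP}
=\prod_{k\in K}\frac{e^{-\delta|\zeta_k|^2/(1-\delta)}}{1-\delta},
\qquad
\E\Bigl(\frac{d\QQ}{d\PP}\Bigr)^2=(1-\delta^2)^{-|K|}.
\]

Since $f(z)$ is Gaussian under $\QQ$, the expectation
$\E_{\QQ}\log|f(z)|$ equals $\frac12\log\sum_kv_k|z|^{2k}/k!$ plus a
constant. Taking expectations in Jensen's formula and differentiating
in the radius, we get the usual Edelman--Kostlan expression for the
mean number of zeroes. (It holds at every radius, because the mean is
monotone and the expression is continuous.) As
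$\sum_k(k-R^2)p_k=0$, it reads
\[
\E_{\QQ}\,n(R)=\frac{\sum_kkv_kp_k}{\sum_kv_kp_k}
=R^2-\frac{\delta S}{\sum_kv_kp_k}\le R^2-2\Delta.
\]
Let $A=\{n(R)<R^2-\Delta\}$. Because $n(R)\ge0$, we have
\[
2\Delta\le\E_{\QQ}\bigl(R^2-n(R)\bigr)\le\Delta+R^2\,\QQ(A),
\]
so $\QQ(A)\ge R^{-2}$. Finally, by the Cauchy--Schwarz inequality,
\[
P\ge\PP(A)\ge\frac{\QQ(A)^2}{\E(d\QQ/d\PP)^2}
\ge R^{-4}(1-\delta^2)^{R+1}\ge e^{-C\Delta^2/R},
\]
where the last step uses $\log R=o(\Delta^2/R)$. This completes the
proof of Theorem~\ref{thm2}, and with it that of
Theorem~\ref{thm1}. \qed

\end{document}
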